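\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{follow}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nj}{\mathcal N_j^+(\lambda)}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Discrete Spectrum of Quantum Hall Effect Hamiltonians with Monotone Edge Potential: Sharp Asymptotics}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} {\small Let $H_0$ be the Landau Hamiltonian with magnetic field $b>0$, plus a bounded non-decreasing edge potential $W(x)$, and let $V\ge0$ be bounded and compactly supported. Bruneau, Miranda and Raikov bounded the number of eigenvalues of $H_0+V$ in a gap, at distance more than $\lambda$ from its lower end, between two different multiples of $|\ln\lambda|^{1/2}$. They left the main asymptotic term open. We show that this term is $\sqrt{b|\ln\lambda|}$ times the capacity from infinity of the support of $V$, relative to the half-plane where $W$ is maximal. If $W$ is continuous, this holds whenever $V$ is comparable to the characteristic function of a Lipschitz domain. If $W$ jumps, an extra condition is needed only when the boundary of the domain runs along the edge. For $C^2$ domains with closure inside the half-plane, and $W$ satisfying a doubling condition, we also find the second term, with a bounded remainder.}

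\section{Introduction}\label{s1}

Let $b>0$, and let $W:\R\to\R$ be a non-decreasing function whose limits $W_\pm$ at $\pm\infty$ satisfy $0<W_+-W_-<2b$. We study perturbations of the operator
$$
H_0=-\frac{\partial^2}{\partial x^2}+\Big(-i\frac{\partial}{\partial y}-bx\Big)^2+W(x)
$$
in $L^2(\R^2)$. Its band functions $E_j(k)$, $j\in\mathbb N$, are the eigenvalues of $-d^2/dx^2+(bx-k)^2+W$. They increase from $\mathcal E_j^-$ to $\mathcal E_j^+$, where $\mathcal E_j^\pm=b(2j-1)+W_\pm$, and the spectrum of $H_0$ consists of the disjoint bands $[\mathcal E_j^-,\mathcal E_j^+]$. Throughout, $V\ge0$ is a bounded Borel function of compact support, $j\in\mathbb N$ is fixed, and
$$
\Nj:=\operatorname{rank}\mathbb P_{(\mathcal E_j^++\lambda,\,\mathcal E_{j+1}^-)}(H_0+V)
$$
is the number of eigenvalues of $H_0+V$ in the indicated interval.

If $W$ never reaches $W_+$, then $\Nj$ stays bounded as $\lambda\downarrow0$ \cite[Theorem 4.1]{bmr}. Otherwise, a magnetic translation allows us to assume that $\inf\{x\,|\,W(x)=W_+\}=0$, and we do so. We write $z=x+iy$ and $\C_+=\{x>0\}$, call the line $i\R$ the edge, and set
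$$
U(x):=W_+-W(x),\qquad J:=\lim_{x\uparrow0}U(x)\ge0,\qquad \Lambda:=\sqrt{b|\ln\lambda|}.
$$
Thus $U(x)>0$ for $x<0$, and $U(x)=0$ for $x>0$.

For $W=0$, the counting function behaves like $|\ln\lambda|/\ln|\ln\lambda|$ \cite{rw,mr}, and the shape of the support appears only in a lower-order term, through its logarithmic capacity \cite{fp}. Monotone $W$ were treated by Bruneau, Miranda and Raikov. They assumed that
\begin{equation}\label{hyp}
c_0^-\chi_{\Omega_-}\le V\le c_0^+\chi_{\Omega_+},
\end{equation}
with $c_0^\pm>0$ and bounded Lipschitz domains $\Omega_\pm$ meeting $\C_+$. Their main result \cite[Theorem 6.1]{bmr} reads
\begin{equation}\label{old}
\frac{{\bf c}_-(\Omega_-\cap\C_+)}{2\pi}\le\liminf_{\lambda\downarrow0}\frac{\Nj}{\Lambda}\le\limsup_{\lambda\downarrow0}\frac{\Nj}{\Lambda}\le e\,{\bf c}_+(\Omega_+\cap\C_+).
\end{equation}
Here ${\bf c}_-$ is the supremum of the lengths of the vertical segments in the set, and ${\bf c}_+$ is defined through the discs containing it. The two constants differ by a factor of at least $\pi e$, even if $\Omega_-=\Omega_+$, and finding the main term was left as a problem. Bounds of the same form were later obtained for the Dirichlet half-plane \cite{bmr2} and for Iwatsuka Hamiltonians \cite{mir}; see also the remarks in \cite[Section 2]{bm}. We know of no earlier determination of the coefficient in any of these models.

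We solve the problem in terms of two capacities, introduced in Section \ref{s2}: the capacity from infinity $\cp$, and the Green capacity $\cp_G$. Section \ref{s3} turns the effective Hamiltonian of \cite{bmr} into a quadratic form on a Hardy space. In Section \ref{s4} we count the eigenvalues of this form up to a bounded error. In Section \ref{s5} we prove capacity bounds for arbitrary $V$. Under \eqref{hyp} with $\Omega_\pm=\Omega$, they give
\begin{equation}\label{main}
\Nj=\cp(\overline\Omega)\sqrt{b|\ln\lambda|}+o\big(|\ln\lambda|^{1/2}\big),\qquad\lambda\downarrow0,
\end{equation}
if $\partial\Omega\cap i\R$ has zero length, and also if $c_0^->J$. The latter condition is automatic when $W$ is continuous at $0$. Some condition is necessary, since otherwise the coefficient can depend on the size of $V$. In Section \ref{s6} we assume that $\partial\Omega\in C^2$, $\overline\Omega\subset\C_+$, and $U(2x)\le CU(x)$ for $x<0$, and prove
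\begin{equation}\label{two}
\Nj=\cp(\Omega)\,\Lambda+\tfrac12\cp_G(\Omega)\,\ln\frac1{U(-1/\Lambda)}+O(1),\qquad\lambda\downarrow0.
\end{equation}

Several of our tools have classical sources. Blaschke products and the Green capacity govern the widths of classes of analytic functions, by the work of Widom \cite{wid} and Fisher and Micchelli \cite{fm}. Related $n$-th root asymptotics for polynomials of growing degree are due to Prokhorov, Saff and Yattselev \cite{psy}. Discretizing a potential at centres of mass is a standard device of weighted approximation (see \cite{tot}). The trace argument in Section \ref{s5} is Landau's \cite{lan}.

Below, $c$ and $C$ are positive constants independent of the asymptotic parameters $\lambda,m,t$, and $f\asymp g$ means $cg\le f\le Cg$. Supports are essential supports, $|Y|$ is the Lebesgue measure of $Y\subset\R$, and $\|\cdot\|_D$ is the norm of $L^2(D)$. The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

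\section{Basic properties of the capacities}\label{s2}

Let $Z$ be a planar Brownian motion, with law ${\bf P}_z$ when started at $z$. Let $\tau_\xi$ be the first time at which $\Re Z=\xi$, and put $\tau:=\tau_0$. For a bounded Borel set $X\subset\C$ define
$$
\omega_X(z):={\bf P}_z\big(Z_{[0,\tau]}\cap X\ne\emptyset\big),\qquad z\in\C_+.
$$
For compact $X$, this is the harmonic measure of $X$ in $\C_+\setminus X$. The part of $X$ lying on the edge is counted.

Choose $x_0>0$ with $\overline X\subset\{x<x_0\}$. In $\{x>x_0\}$ the function $\omega_X$ is the Poisson integral of its boundary values. By monotone convergence we may therefore define
\begin{equation}\label{cap}
\cp(X):=\frac12\lim_{x\to\infty}x\,\omega_X(x)=\frac1{2\pi}\int_\R\omega_X(x_0+iy)\,dy.
\end{equation}
Up to normalization, this is the capacity from infinity used in the theory of conformally invariant processes (see \cite{law}). It is the measure of the event $Z_{[0,\tau]}\cap X\neq\emptyset$ with respect to
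$$
{\bf Q}:=\frac1{2\pi}\int_\R{\bf P}_{x_0+iy}\,dy.
$$

We call $D$ {\em admissible} if it is a non-empty bounded open set with $C^2$ boundary and $\overline D\subset\C_+$. It need not be connected. Its Green capacity is
$$
\cp_G(D):=\frac1{2\pi}\int_{\C_+}|\nabla\omega_D|^2\,dx\,dy.
$$

For example, let $D$ be a disc of radius $R$ centred at $\xi\in\R$. If $\xi=R\cosh s$ with $s>0$, then $\omega_D=s^{-1}\ln|(z+R\sinh s)/(z-R\sinh s)|$ outside $D$. Hence
\begin{equation}\label{disc1}
\cp(D)=R\,\frac{\sinh s}{s},\qquad\cp_G(D)=\frac1s.
\end{equation}
If $\xi=R\cos\theta$ with $0<\theta<\pi$, then outside $D$ the function $\theta\,\omega_D(z)$ is the angle under which the chord $D\cap i\R$ is seen from $z$. Hence
\begin{equation}\label{disc2}
\cp(D)=R\,\frac{\sin\theta}{\theta}.
\end{equation}
In particular, every bounded set has finite capacity.

For an open set $\Omega$, the points of the edge at which $\Omega$ abuts from the left are described by
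$$
\Sigma(\Omega):=\{y\in\R\,|\,iy\in\partial\Omega,\ (-d,0)\times\{y\}\subset\Omega\text{ for some }d>0\}.
$$

\begin{pr}\label{pcap}
{\rm(i)} The capacity $\cp$ is monotone, subadditive, and continuous along increasing sequences with bounded union. For bounded Borel $Y\subset\R$ we have $\cp(iY)=|Y|/2\pi$.

{\rm(ii)} If $K$ is compact and $K^\delta$ is its closed $\delta$-neighbourhood, then $\cp(K^\delta+2\delta)\to\cp(K)$ as $\delta\downarrow0$.

{\rm(iii)} If $\Omega$ is a bounded open set with Lipschitz boundary, then
$$
\cp(\overline\Omega)=\cp\big((\Omega\cap\C_+)\cup i\Sigma(\Omega)\big).
$$
\end{pr}

\begin{proof}
Part (i) holds because ${\bf Q}$ is a measure under which $\Im Z_\tau$ has distribution $dy/2\pi$.

(ii) By translation, $\cp(K^\delta+2\delta)$ is the ${\bf Q}$-measure of the event that $Z_{[0,\tau_{-2\delta}]}$ meets $K^\delta$. These events have finite measure and decrease as $\delta\downarrow0$. Since $\tau_{-2\delta}\downarrow\tau$ almost surely, their intersection is, up to a null set, the event that $Z_{[0,\tau]}$ meets $K$.

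(iii) Every point of $\partial\Omega$ is a vertex of an open triangle contained in $\Omega$, and a Brownian motion started at the vertex enters the triangle immediately. Hence almost every path which meets $\overline\Omega$ before $\tau$ also meets $\Omega\cap\C_+$ before $\tau$.

Consider the paths which first meet $\overline\Omega$ at time $\tau$. Except for a set of zero length, each point $iy$ of $\partial\Omega\cap i\R$ is a non-isolated point of this set at which $\partial\Omega$ has a tangent. The tangent is then vertical. So, near $iy$, the set $\Omega$ contains one of the sectors $iy+\{\zeta\,|\,|\Im\zeta|<\pm\Re\zeta\}$. If it contains the left one, then $y\in\Sigma(\Omega)$.

It remains to show that almost every path visits the right sector with vertex $Z_\tau$ before time $\tau$, arbitrarily close to the vertex. Put $y_n=\Im Z_{\tau_{1/n}}$ and $y_\infty=\Im Z_\tau$. Under ${\bf P}_z$, the sequence $y_n$ (for large $n$) has independent increments, and $n(y_\infty-y_n)$ has the standard Cauchy law. The event that $|y_\infty-y_n|<1/n$ infinitely often is thus a tail event of probability at least $1/2$. By the zero--one law its probability is one.
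\end{proof}

Let $D$ be admissible, and let $\hat D$ be obtained from $D$ by filling its holes. Then $\hat D$ is a finite union of $C^2$ Jordan domains $D_\nu$ with disjoint closures. Put $\Gamma:=\partial\hat D$, and let $\bf n$ be the outer unit normal, viewed as a complex number. All points of $\hat D$ close enough to $\Gamma$ lie in $D$. We write
$$
g(z,w):=\ln\Big|\frac{z+\bar w}{z-w}\Big|,\qquad G\mu(z):=\int g(z,w)\,d\mu(w).
$$

\begin{pr}\label{pmeas}
There are measures $\sigma_0,\sigma_1$ on $\Gamma$, with continuous strictly positive densities with respect to arc length, such that
\begin{equation}\label{sig}
G\sigma_0=1\ \text{ and }\ G\sigma_1=x\ \text{ on }\hat D,\qquad\sigma_0(\Gamma)=\cp_G(D),\qquad\sigma_1(\Gamma)=\cp(D).
\end{equation}
In $\mathcal O:=\C_+\setminus\overline{\hat D}$ we have $G\sigma_0\le1$ and $G\sigma_1<x$. Moreover, for bounded Borel $Y\subset\R$,
\begin{equation}\label{union}
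\cp(D\cup iY)=\cp(D)+\frac{|Y|}{2\pi}-\int_\Gamma\omega_{iY}\,d\sigma_1.
\end{equation}
\end{pr}

\begin{proof}
For $\varphi\ge0$ smooth near $\Gamma$, let $u_\varphi$ be the bounded harmonic function in $\mathcal O$ equal to $\varphi$ on $\Gamma$ and to $0$ on $i\R$. It is $C^1$ up to $\Gamma$. By odd reflection, $u_\varphi=\gamma_\varphi\Re z^{-1}+O(|z|^{-2})$ at infinity, and this expansion may be differentiated.

Set $\phi:=x-u_x$, where $u_x$ corresponds to $\varphi=x$. By the maximum principle, $\phi>0$ and $u_1=\omega_D<1$ in $\mathcal O$. By Hopf's lemma,
$$
d\sigma_1:=(2\pi)^{-1}\partial_{\bf n}\phi\,ds,\qquad d\sigma_0:=-(2\pi)^{-1}\partial_{\bf n}u_1\,ds
$$
have strictly positive densities. Extend $u_x$ and $u_1$ to $\hat D$ by $x$ and $1$. The extensions are bounded, vanish on $i\R$, and have Laplacians $-2\pi\sigma_1$ and $-2\pi\sigma_0$. So they equal $G\sigma_1$ and $G\sigma_0$. Integration by parts gives $\sigma_0(\Gamma)=\cp_G(D)$.

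Apply Green's formula to $u_\varphi$ and $\phi$ in $\mathcal O\cap\{|z|<R\}$. The semicircle contributes $\pi\gamma_\varphi+o(1)$ as $R\to\infty$. Arguing as in \eqref{cap}, we get
$$
\int_\Gamma\varphi\,d\sigma_1=\frac{\gamma_\varphi}2=\frac1{2\pi}\int_\R u_\varphi(x_0+iy)\,dy.
$$
For $\varphi=1$ this is $\cp(D)$. For $\varphi=\omega_{iY}$ it is, by the strong Markov property, the ${\bf Q}$-measure of the paths which meet $D$ before $\tau$ and have $Z_\tau\in iY$. Inclusion--exclusion gives \eqref{union}.
\end{proof}

\section{Reduction to a form on the Hardy space}\label{s3}

We use two results of \cite{bmr}. Let $\psi(x;k)=b^{1/4}\varphi_j(b^{1/2}x-b^{-1/2}k)$, where $\varphi_j$ is the normalized Hermite function of degree $j-1$. For $A\in\R$, let $S(\lambda):L^2(A,\infty)\to L^2(\R^2)$ be the compact operator with kernel
$$
(2\pi)^{-1/2}V(x,y)^{1/2}e^{iky}\psi(x;k)\big(\mathcal E_j^+-E_j(k)+\lambda\big)^{-1/2}.
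$$
Denote by $n_\lambda(r;V)$ the number of eigenvalues of $S(\lambda)^*S(\lambda)$ greater than $r$. By \cite[Theorem 3.2]{bmr} and the unitary equivalence stated after its proof, for every $A$ and every $\varepsilon\in(0,1)$,
\begin{equation}\label{eff}
n_\lambda(1+\varepsilon;V)+O(1)\le\Nj\le n_\lambda(1-\varepsilon;V)+O(1),\qquad\lambda\downarrow0.
\end{equation}
By \cite[Proposition 2.5]{bmr},
\begin{equation}\label{band}
\mathcal E_j^+-E_j(k)=(1+o(1))\int_\R U(x)\psi(x;k)^2\,dx,\qquad k\to\infty.
\end{equation}

For $k\ge1$ write
$$
\psi(x;k)=\gamma_jk^{j-1}e^{-k^2/2b}e^{kx}a(x,k),\qquad a(x,k)=e^{-bx^2/2}\Big(1+\sum_{l=1}^{j-1}p_l(x)k^{-l}\Big),
$$
with a real constant $\gamma_j\ne0$ and polynomials $p_l$. The function $a$ is bounded. Set
$$
\kappa_\lambda(k):=\gamma_j^{-2}k^{2-2j}e^{k^2/b}\big(\mathcal E_j^+-E_j(k)+\lambda\big),\qquad L(k):=\int_{-\infty}^0U(x)e^{2kx}\,dx,
$$
$$
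F_v(z):=\frac1{\sqrt{2\pi}}\int e^{kz}v(k)\,dk,\qquad\Psi_v(z):=\frac1{\sqrt{2\pi}}\int a(x,k)e^{kz}v(k)\,dk.
$$
By the mini-max principle, $n_\lambda(r;V)$ is the largest dimension of a subspace of $\mathcal H_\lambda:=L^2((A,\infty);\kappa_\lambda\,dk)$ whose non-zero elements satisfy
\begin{equation}\label{var}
\int_{\R^2}V|\Psi_v|^2\,dx\,dy>r\int\kappa_\lambda|v|^2\,dk.
\end{equation}

\begin{pr}\label{pweight}
The function $L$ decreases, and for each $\delta>0$ we have $L(k)\ge c_\delta e^{-\delta k}$ for $k\ge1$. As $k\to\infty$,
\begin{equation}\label{kap0}
2kL(k)\to J,\qquad\kappa_0(k)\sim\int U(x)a(x,k)^2e^{2kx}\,dx\sim L(k).
\end{equation}
For fixed $\eta\in(0,1)$ and $m=\Lambda-1$, we have $\kappa_\lambda/L\to1$ uniformly on $[\eta m,m]$ as $\lambda\downarrow0$.
\end{pr}

\begin{proof}
Integration over $(-\delta/2,-\delta/4)$ gives the lower bound. The limit follows from $2kL(k)=\int_0^\infty U(-s/2k)e^{-s}ds$. The first equivalence is \eqref{band}. For the second, the region $x<-\delta$ contributes $O(e^{-2\delta k})=o(L(k))$ to both sides, while on $(-\delta,0)$ the function $a$ is close to $1$ for small $\delta$ and large $k$. Finally,
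\begin{equation}\label{diff}
\kappa_\lambda(k)-\kappa_0(k)=\gamma_j^{-2}k^{2-2j}e^{(k^2-\Lambda^2)/b},
\end{equation}
which is $O(e^{-\Lambda/b})=o(L(\Lambda))$ for $1\le k\le\Lambda-1$.
\end{proof}

From now on, $A\ge1$ is so large that $\kappa_0\ge L/2$ on $(A,\infty)$. As in \cite[Section 5]{bmr}, a compact embedding removes the lower-order terms of $a$.

\begin{pr}\label{plevel}
Let $D\subset\C$ be a bounded open set with $C^2$ boundary. Then $\|\Psi_v\|_D\asymp\|F_v\|_D$ on a subspace of $\mathcal H_\lambda$ whose codimension is bounded independently of $\lambda$.
\end{pr}

\begin{proof}
Fix $\epsilon>0$. Since $H^1(D)$ is compactly embedded in $L^2(D)$, there is a finite-dimensional space $\mathcal F\subset L^2(D)$ such that $\|f\|_D\le\epsilon\|f'\|_D$ for all entire $f\perp\mathcal F$. Impose the conditions $F_{k^{-l}v}\perp\mathcal F$ for $1\le l\le j-1$. Since $F_{k^{-l}v}'=F_{k^{1-l}v}$, they imply $\|F_{k^{-l}v}\|_D\le\epsilon^l\|F_v\|_D$. Now use $\Psi_v=e^{-bx^2/2}(F_v+\sum_lp_lF_{k^{-l}v})$ and take $\epsilon$ small.
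\end{proof}

For admissible $D$, let $\mathcal M_m(s;D)$ be the largest dimension of a subspace of $L^2(-\infty,m)$ whose non-zero elements satisfy $\|F_v\|_D^2>s\|v\|^2$.

\begin{pr}\label{pred}
Let $\delta\ge0$, let $D+\delta$ be admissible, and let $r>0$. There are $c,M>0$ such that, with $m=\Lambda+M$,
$$
n_\lambda(r;\chi_D)\le\mathcal M_m\Big(c\min_{1\le k\le m}e^{2\delta k}L(k);\,D+\delta\Big)+O(1),\qquad\lambda\downarrow0.
$$
\end{pr}

\begin{proof}
By Proposition \ref{plevel}, there are $r'>0$ and a subspace of dimension at least $n_\lambda(r;\chi_D)-O(1)$ on which $\|F_v\|_D^2>r'\int\kappa_\lambda|v|^2$ for $v\ne0$. Choose $x_1>0$ with $D\subset\{x<x_1\}$, and $M>2bx_1$. Write $v=v'+v''$, where $v'=\chi_{(A,m)}v$. For $k\ge m$ we have $k^2-\Lambda^2\ge Mk$. So \eqref{diff} gives
$$
\|F_{v''}\|_D^2\le C\int_m^\infty\frac{e^{2x_1k}}{\kappa_\lambda(k)}\,dk\int\kappa_\lambda|v|^2=o(1)\int\kappa_\lambda|v|^2.
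$$
For small $\lambda$, the non-zero elements of our subspace therefore satisfy
$$
\|F_{v'}\|_D^2>\frac{r'}4\int\kappa_\lambda|v|^2\ge\frac{r'}8\int L|v'|^2.
$$
In particular, the map $v\mapsto\tilde v:=e^{-\delta k}v'$ is injective on it. The claim follows from $F_{v'}(z)=F_{\tilde v}(z+\delta)$.
\end{proof}

\section{Eigenvalue counting in the Hardy space}\label{s4}

In this section $D$ is a fixed admissible set, and
$$
n(m,t):=m\cp(D)+t\cp_G(D).
$$

\begin{theorem}\label{thardy}
There is $\epsilon_0>0$ such that
$$
\mathcal M_m(m^{-1}e^{-2t};D)=n(m,t)+O(1),\qquad m\to\infty,
$$
uniformly for $|t|\le\epsilon_0m$.
\end{theorem}

The proof occupies three propositions. The first constructs a Blaschke product of prescribed modulus.

\begin{pr}\label{pbl}
Fix $\beta>1$. Let $\mu$ be a measure on $\Gamma$ with density between $m/\beta$ and $\beta m$. For large $m$ there are points $\zeta_1,\dots,\zeta_n$, with $n=\mu(\Gamma)+O(1)$, such that the discs $|z-\zeta_l|<c/m$ are disjoint and contained in $D$, and $B(z):=\prod_l\frac{z-\zeta_l}{z+\bar\zeta_l}$ satisfies
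\begin{equation}\label{B}
|B(z)|\asymp e^{-G\mu(z)}\min\big\{1,\ m\min_l|z-\zeta_l|\big\},\qquad z\in\C_+.
\end{equation}
The constants depend only on $D$ and $\beta$. For each fixed $\varphi$ which is Lipschitz near $\Gamma$,
\begin{equation}\label{riem}
\sum_l\varphi(\zeta_l)=\int\varphi\,d\mu+O(1).
\end{equation}
\end{pr}

\begin{proof}
Add to $\mu$ a bounded non-negative multiple of arc length on each component of $\Gamma$, so that each component has integer mass. This changes $G\mu$ and $\int\varphi\,d\mu$ by $O(1)$. Cut $\Gamma$ into arcs $I_l$ of mass one. Their lengths are $\asymp1/m$.

Let $w_l\in I_l$ be the point whose arc-length coordinate is the $\mu$-mean of this coordinate over $I_l$. By the upper bound on the density, its distance from the ends of $I_l$ is at least $c/m$. Hence the $w_l$ are $c/m$-separated. Since $\Gamma\in C^2$,
\begin{equation}\label{mean}
\int_{I_l}(w-w_l)\,d\mu(w)=O(m^{-2}).
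\end{equation}
Put $\zeta_l:=w_l-{\bf n}(w_l)/m$. These points lie in $D$ at distance $1/m$ from $\Gamma$, and they are $c/m$-separated because $\bf n$ is Lipschitz. This proves everything except \eqref{B}.

We have
$$
\ln|B(z)|+G\mu(z)=\sum_l\int_{I_l}\big(g(z,w)-g(z,\zeta_l)\big)\,d\mu(w).
$$
The function $w\mapsto\ln|z+\bar w|$ is Lipschitz near $\Gamma$, uniformly in $z\in\C_+$, so its total contribution is $O(1)$. It remains to sum
$$
e_l:=\ln|z-\zeta_l|-\int_{I_l}\ln|z-w|\,d\mu(w).
$$
Put $d:=\dist(z,\Gamma)$. If $d\ge1$, the same Lipschitz argument applies, so let $d<1$. Fix $M\ge2$ such that each $I_l$ lies within $M/2m$ of $w_l$.

There are $O(1)$ indices with $|z-w_l|<M/m$. For them $\int_{I_l}\ln(m|z-w|)\,d\mu=O(1)$, since a disc of radius $r$ has $\mu$-measure at most $Cmr$. So $e_l=\ln(m|z-\zeta_l|)+O(1)$. By separation, these terms add up to the logarithm of the last factor in \eqref{B}, plus $O(1)$.

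For the other indices, Taylor's formula at $w_l$ and \eqref{mean} give
$$
e_l=\frac1m\Re\frac{{\bf n}(w_l)}{z-w_l}+O\Big(\frac1{m^2|z-w_l|^2}\Big).
$$
Let $z^*$ be a point of $\Gamma$ nearest to $z$. Then $|z^*-w_l|\le2|z-w_l|$. Since $\Gamma\in C^2$, the component of $z^*-w_l$ along ${\bf n}(w_l)$ is $O(|z^*-w_l|^2)$. Thus the component of $z-w_l$ along ${\bf n}(w_l)$ has modulus at most $d+C|z-w_l|^2$. With $r:=\max\{d,1/m\}$ we obtain
$$
|e_l|\le\frac Cm+\frac{Cr}{m|z-w_l|^2},\qquad|z-w_l|\ge r.
$$
A disc of radius $s\ge1/m$ contains at most $Cms$ of the points $w_l$. Summing over dyadic annuli gives $\sum_{|z-w_l|\ge r}|z-w_l|^{-2}\le Cm/r$. So these indices contribute $O(1)$.
\end{proof}

Let $H^2$ be the Hardy space of $\C_+$, with $\|f\|^2=\int_\R|f(iy)|^2dy$. By the Paley--Wiener theorem, $v\mapsto e^{-mz}F_v$ is a unitary map of $L^2(-\infty,m)$ onto $H^2$. In the next two propositions, $m$ is large and $|t|\le2\epsilon_0m$, where $\epsilon_0=\epsilon_0(D)>0$ is small.

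\begin{pr}\label{pup}
On a subspace of $L^2(-\infty,m)$ of codimension $n(m,t)+O(1)$ we have $\|F_v\|_D^2\le Cm^{-1}e^{-2t}\|v\|^2$.
\end{pr}

\begin{proof}
Pick $z_\nu\in D_\nu$. Let $g_\nu$ be the Green function of $D_\nu$ with pole $z_\nu$, extended by zero, and let $\varpi_\nu$ be the harmonic measure of $D_\nu$ at $z_\nu$. Then $g_\nu=g(\cdot,z_\nu)-G\varpi_\nu$. Since $\Gamma\in C^2$, the measure $\varpi_\nu$ has bounded density, and $\sum_\nu g_\nu\ge c\dist(\cdot,\Gamma)$ on $\hat D$.

Put $q:=\lfloor\epsilon_0m\rfloor$. For small $\epsilon_0$, Proposition \ref{pbl} applies to $\mu=m\sigma_1+t\sigma_0-q\sum_\nu\varpi_\nu$. By \eqref{sig} and \eqref{B}, the Blaschke product
$$
B_1(z):=B(z)\prod_\nu\Big(\frac{z-z_\nu}{z+\bar z_\nu}\Big)^q
$$
has degree $n(m,t)+O(1)$, and
$$
e^{mx}|B_1(z)|\le Ce^{-t-cm\dist(z,\Gamma)},\qquad z\in\hat D.
$$
If $F_v=e^{mz}B_1f$ with $f\in H^2$, then $\sup_D|f|\le C\|f\|=C\|v\|$. It remains to note that $\int_{\hat D}e^{-2cm\dist(z,\Gamma)}dx\,dy\le C/m$.
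\end{proof}

From now on, $B$ and $\zeta_l$ are given by Proposition \ref{pbl} for $\mu=m\sigma_1+t\sigma_0$. Let $\mathcal X\subset L^2(-\infty,m)$ be the subspace corresponding to $H^2\ominus BH^2$, and let $P$ be the orthogonal projection onto it. Then $\dim\mathcal X=n(m,t)+O(1)$.

\begin{pr}\label{plow}
We have
\begin{equation}\label{P}
\|Pv\|^2\le Cme^{2t}\|F_v\|_D^2,\qquad v\in L^2(-\infty,m).
\end{equation}
Moreover, there is $\eta_0\in(0,1)$ such that, for $0<\eta\le\eta_0$, the operator $Q$ of multiplication by $\chi_{(\eta m,m)}$ satisfies
\begin{equation}\label{Q}
\|(I-Q)P\|\le Ce^{-cm},\qquad\dim Q\mathcal X=\dim\mathcal X,\qquad\|v\|\le2\|Pv\|\ \text{ for }v\in Q\mathcal X.
\end{equation}
\end{pr}

\begin{proof}
The function $f:=e^{-mz}F_{Pv}$ is a linear combination of the functions $(z+\bar\zeta_l)^{-1}$, and $f(\zeta_l)=e^{-m\zeta_l}F_v(\zeta_l)$. The rational function $f^\sharp(z):=B(z)\overline{f(-\bar z)}$ belongs to $H^2$ and has norm $\|f\|$. On $i\R$ we have $|f|^2=ff^\sharp/B$, so the residue theorem gives
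$$
\|f\|^2\le2\pi\sum_l\frac{|f(\zeta_l)|\,|f^\sharp(\zeta_l)|}{|B'(\zeta_l)|}.
$$
Here $|f^\sharp(\zeta_l)|\le C\|f\|$, and $|B'(\zeta_l)|\asymp me^{-m\Re\zeta_l-t}$ by \eqref{B} and \eqref{sig}. There are $O(m)$ terms, so the Cauchy--Schwarz inequality yields
$$
\|f\|^2\le Cm^{-1}e^{2t}\sum_l|F_v(\zeta_l)|^2.
$$
The mean value inequality on the discs $|z-\zeta_l|<c/m$ bounds the last sum by $Cm^2\|F_v\|_D^2$. This proves \eqref{P}.

Fix $d>0$ with $\overline D\subset\{x>d\}$. On the line $x=d$, the function $x-G\sigma_1$ is positive and tends to $d$ at infinity, so it is at least some $c_1>0$. Let $v\in\mathcal X$. On $(-\infty,m)$ it is a linear combination of the functions $e^{\bar\zeta_lk}$, so the identity $F_v=e^{mz}f$ extends to $x=-d$. By \eqref{B},
$$
|F_v(-d+iy)|=e^{-md}\frac{|f^\sharp(d+iy)|}{|B(d+iy)|}\le Ce^{-c_1m+|t|}|f^\sharp(d+iy)|.
$$
If $\epsilon_0\le c_1/4$, Plancherel's theorem gives $\int e^{-2dk}|v|^2dk\le Ce^{-c_1m}\|v\|^2$. The first assertion of \eqref{Q} follows with $\eta_0=c_1/4d$. For large $m$ and $u\in\mathcal X$ it implies $\|PQu\|\ge\|u\|/2\ge\|Qu\|/2$, which proves the other two.
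\end{proof}

To obtain Theorem \ref{thardy}, apply Proposition \ref{pup} with $t+C_1$ in place of $t$, and \eqref{P} on $\mathcal X$ with $t-C_1$ in place of $t$, for a large constant $C_1$.

\section{Main asymptotic term of $\Nj$ as $\lambda\downarrow0$}\label{s5}

Let $O_V$ be the union of the open discs in $\C_+$ on which $\operatorname{ess\,inf}V>0$. Let $Y_V$ be the set of $y\in\R$ with $\operatorname{ess\,liminf}_{x\uparrow0}V(x,y)>J$. Define
$$
K_-:=O_V\cup iY_V,
$$
$$
K_+:=\supp(V\chi_{\C_+})\cup\Big\{iy\in\supp V\ \Big|\ \operatorname*{ess\,limsup}_{z\to iy}V(z)\ge J\Big\}.
$$
The set $K_+$ is a compact subset of $\supp V\cap\overline{\C_+}$.

\begin{theorem}\label{tmain}
Let $W$ be as in Section \ref{s1}, and let $V\ge0$ be bounded and compactly supported. Then for every $j\in\mathbb N$,
\begin{equation}\label{bounds}
\cp(K_-)\le\liminf_{\lambda\downarrow0}\frac{\Nj}{\sqrt{b|\ln\lambda|}}\le\limsup_{\lambda\downarrow0}\frac{\Nj}{\sqrt{b|\ln\lambda|}}\le\cp(K_+).
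\end{equation}
\end{theorem}

\begin{follow}\label{cmain}
Let $\Omega$ be a bounded open set with Lipschitz boundary. Suppose that $V$ vanishes outside $\Omega$ and is bounded away from zero on each compact subset of $\Omega$. If $|\Sigma(\Omega)|=0$, or if $\operatorname{ess\,inf}_\Omega V>J$, then \eqref{main} holds for every $j\in\mathbb N$.
\end{follow}

\begin{proof}
We have $K_+\subset\overline\Omega$. In both cases $K_-$ contains $(\Omega\cap\C_+)\cup i\Sigma(\Omega)$, up to a subset of $i\R$ of zero length. Apply Proposition \ref{pcap} (i) and (iii).
\end{proof}

{\em Remarks.} (i) In the setting of the corollary, let $\cp(\overline\Omega)>0$, and let $\mathcal E_j^++\lambda_n$ be the eigenvalues in the gap, in non-increasing order. Then \eqref{main} gives the exact Gaussian rate
$$
\lim_{n\to\infty}n^{-2}\ln\lambda_n=-b^{-1}\cp(\overline\Omega)^{-2}.
$$
For a disc of radius $R$ centred on the edge, \eqref{old} places $\Nj/\Lambda$ asymptotically between $R/\pi$ and $eR$. By \eqref{disc2}, the limit is $2R/\pi$.

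(ii) The last hypothesis of the corollary cannot be dropped. Let $J>0$ and $V=V_0\chi_{(-1,0)\times(0,\ell)}$ with a constant $V_0>0$. By Theorem \ref{tmain}, $\Nj/\Lambda$ tends to $\ell/2\pi$ if $V_0>J$, and to $0$ if $V_0<J$. For $V_0=J$, as in any case where $\cp(K_-)<\cp(K_+)$, we claim only the bounds \eqref{bounds}.

(iii) Let $W$ be continuous, let $\Omega$ be the union of the unit disc and $(-1,0)\times(-10,10)$, and let $V=\chi_\Omega$. Then $\lim\Nj/\Lambda\ge10/\pi$, whereas the right-hand side of \eqref{old} equals $e<10/\pi$. So the upper bound in \eqref{old}, as stated in the arXiv version of \cite{bmr}, needs a modification when $\partial\Omega_+$ runs along the edge.

\medskip
The two subsections below prove the two halves of Theorem \ref{tmain}.

\subsection{Lower bound of $\Nj$}

Let $D$ be admissible or empty, with $\overline D\subset O_V$. Let $J'>J$ and $d>0$, and let $Y\subset\R$ be a bounded Borel set such that $V\ge J'$ a.e.\ on $(-d,0)\times Y$. Let $Y_0\subset Y$ be a compact set on which $\omega_{iY}(s+iy)\to1$ uniformly as $s\downarrow0$. By the theorems of Fatou and Egorov, $|Y\setminus Y_0|$ can be made arbitrarily small. Also, $K_-$ is an increasing union of such sets $D\cup iY$. By Proposition \ref{pcap} (i), it is therefore enough to prove
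\begin{equation}\label{goal}
\liminf_{\lambda\downarrow0}\Lambda^{-1}\Nj\ge\cp(D\cup iY_0).
\end{equation}

Take $m=\Lambda-1$, $t=-\ln m$ and $\eta\in(0,\eta_0]$. Let $\mathcal X,P,Q$ be as in Proposition \ref{plow}. If $D$ is empty, take $\mathcal X=\{0\}$, $\sigma_1=0$ and any $\eta\in(0,1)$. The space $Q\mathcal X$ supplies $m\cp(D)+o(m)$ test functions. We first find further test functions concentrated on $iY_0$, and then verify \eqref{var} on the sum of the two spaces.

\medskip
{\em Step 1: test functions on the edge.} Let $P'$ be the orthogonal projection onto $Q\mathcal X$. Then $R:=Q-P'$ is the orthogonal projection onto $L^2(\eta m,m)\cap\mathcal X^\perp$. The projections $P$ and $P'$ have the same rank $O(m)$, so
$$
\|P-P'\|_2^2=2\|(I-P')P\|_2^2\le2\|(I-Q)P\|_2^2.
$$
By \eqref{Q}, it follows that $\|P-P'\|_1\to0$.

Identify $v\in L^2(\R)$ with $F_v(i\,\cdot)\in L^2(\R)$, and let $\chi$ be multiplication by $\chi_{Y_0}(y)$. In this representation, $Q$ and $P$ have the kernels
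$$
\frac{e^{im(y-y')}-e^{i\eta m(y-y')}}{2\pi i(y-y')},\qquad e^{im(y-y')}\,\frac{1-B(iy)\overline{B(iy')}}{2\pi i(y-y')}.
$$
Their diagonal values are $(1-\eta)m/2\pi$ and $\pi^{-1}\sum_l\Re\zeta_l\,|iy-\zeta_l|^{-2}=O(m)$. The integral of the latter over $Y_0$ is $\sum_l\omega_{iY_0}(\zeta_l)$. Hence \eqref{riem} gives
\begin{equation}\label{tr1}
\Tr R\chi R=m\Big(\frac{(1-\eta)|Y_0|}{2\pi}-\int\omega_{iY_0}\,d\sigma_1\Big)+o(m).
\end{equation}
Both kernels are positive semi-definite, so both are bounded in modulus by $C\min\{m,|y-y'|^{-1}\}$. By dominated convergence,
$$
\|(I-\chi)(Q-P)\chi\|_2^2\le Cm\int_\R\min\{1,s^{-2}\}\,\big|Y_0\setminus(Y_0+s/m)\big|\,ds=o(m).
$$
Consequently,
\begin{equation}\label{tr2}
\Tr\big(R\chi R-(R\chi R)^2\big)=\|(I-\chi)R\chi\|_2^2=o(m).
\end{equation}

Fix $\epsilon\in(0,1)$, and let $\mathcal Z$ be the span of the eigenvectors of $R\chi R$ with eigenvalues greater than $1-\epsilon$. On $[0,1]$ we have $\chi_{(1-\epsilon,1]}(s)\ge s-s(1-s)/\epsilon$. So \eqref{tr1}, \eqref{tr2} and \eqref{union} imply
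\begin{equation}\label{dim}
\dim(Q\mathcal X\oplus\mathcal Z)\ge m\Big(\cp(D\cup iY_0)-\frac{\eta|Y_0|}{2\pi}\Big)-o(m).
\end{equation}

{\em Step 2: the quadratic form.} For $v\in L^2(\eta m,m)$ put
$$
\|v\|_-^2:=\int_{x<0}|F_v|^2\,dx\,dy=\int\frac{|v(k)|^2}{2k}\,dk.
$$
Fix $s_0>0$ and set $\Pi:=(-s_0/m,0)\times Y$.

Let $v\in\mathcal Z$ and $0<s<s_0/m$. The function $F_v(-s+i\,\cdot)$ is the Poisson integral of $F_v(i\,\cdot)$. For large $m$, Jensen's inequality and the definitions of $\mathcal Z$ and $Y_0$ give
$$
\int_{\R\setminus Y}|F_v(-s+iy)|^2dy\le\int_\R|F_v(iy)|^2\big(1-\omega_{iY}(s+iy)\big)dy\le2\epsilon\|v\|^2\le4\epsilon m\|v\|_-^2.
$$
Also, the half-plane $x<-s_0/m$ contributes at most $e^{-2\eta s_0}\|v\|_-^2$ to $\|v\|_-^2$. Hence
$$
\|F_v\|_\Pi^2\ge(1-4\epsilon s_0-e^{-2\eta s_0})\|v\|_-^2.
$$
Choose $\beta\in(0,1/3)$ with $(1-3\beta)^2J'>(1+\beta)J$. Then choose $s_0$ large and $\epsilon$ small, so that $\|F_v\|_\Pi\ge(1-\beta)\|v\|_-$ on $\mathcal Z$.

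Now let $v=v_1+v_2$ with $v_1\in Q\mathcal X$ and $v_2\in\mathcal Z$. Since $Pv=Pv_1$ and $t=-\ln m$, estimates \eqref{Q} and \eqref{P} give $\|v_1\|_-\le Cm^{-1}\|F_v\|_D$. Therefore
$$
\|F_v\|_\Pi\ge(1-\beta)\|v\|_--2\|v_1\|_-\ge(1-\beta)\|v\|_--Cm^{-1}\|F_v\|_D.
$$
For $|x|\le s_0/m$ and $k\ge\eta m$ we have $a(x,k)=1+O(1/m)$. So $\|\Psi_v-F_v\|_\Pi\le Cm^{-1}\|v\|_-$ by Plancherel's theorem.

Restrict $v$ to the subspace of Proposition \ref{plevel}, which costs $O(1)$ dimensions. Since $V\ge c$ on $D$ and $V\ge J'$ on $\Pi$, we obtain for large $m$
$$
(1-2\beta)\|v\|_-\le\|\Psi_v\|_\Pi+\frac Cm\|\Psi_v\|_D\le\Big(\frac1{\sqrt{J'}}+\frac Cm\Big)\Big(\int V|\Psi_v|^2\Big)^{1/2}.
$$
Thus $\int V|\Psi_v|^2\ge(1-3\beta)^2J'\|v\|_-^2$ for large $m$. On the other hand, $\int\kappa_\lambda|v|^2\le(J+o(1))\|v\|_-^2$ by Proposition \ref{pweight}. So \eqref{var} holds with $r=1+\beta$ for small $\lambda$ and $v\ne0$. We combine \eqref{eff} with \eqref{dim} and let $\eta\downarrow0$. This proves \eqref{goal}.

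\subsection{Upper bound of $\Nj$}

Fix $\delta>0$, and choose an open set $D$ with smooth boundary such that $K_+\subset D\subset K_+^\delta$. If $K_+$ is empty, take $D$ empty.

The function $V':=V(1-\chi_D)$ vanishes a.e.\ in $\C_+$. Each point of $i\R$ has a neighbourhood on which either $V'=0$ a.e.\ or $\operatorname{ess\,sup}V<J$. By compactness, there are $\theta\in(0,1)$ and $d>0$ such that $V'\le\theta J$ a.e.\ in the strip $-d<x<0$. Since $U(x)\ge J$ for $x<0$, we have
$$
V\le\|V\|_\infty\chi_D+\theta U(x)+V\chi_{\{x\le-d\}}\qquad\text{a.e.}
$$

Fix $\theta'\in(\theta,1)$. By Plancherel's theorem and \eqref{kap0}, we can take $A$ so large that
$$
\theta\int U|\Psi_v|^2\,dx\,dy\le\theta'\int\kappa_\lambda|v|^2\,dk,\qquad v\in\mathcal H_\lambda,\ \lambda>0.
$$
Put $r:=(1-\theta')/3$. Then \eqref{eff}, \eqref{var} and the Weyl inequality give
$$
\Nj\le n_\lambda(r;\|V\|_\infty\chi_D)+n_\lambda(r;V\chi_{\{x\le-d\}})+O(1).
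$$
The second term is bounded, because the trace of the corresponding operator is at most $C\int_A^\infty e^{-2dk}L(k)^{-1}dk<\infty$. If $D$ is empty, we are done.

Otherwise $D+2\delta$ is admissible, and $e^{4\delta k}L(k)\ge c$ for $k\ge1$. By Proposition \ref{pred} and Theorem \ref{thardy} with $t=0$, the first term is at most
$$
\mathcal M_m(m^{-1};D+2\delta)+O(1)\le\Lambda\cp(K_+^\delta+2\delta)+O(1),\qquad m=\Lambda+M.
$$
We divide by $\Lambda$, let $\lambda\downarrow0$, and then let $\delta\downarrow0$ using Proposition \ref{pcap} (ii). This completes the proof of Theorem \ref{tmain}.

\section{Second asymptotic term of $\Nj$}\label{s6}

\begin{theorem}\label{ttwo}
Let $\Omega$ be admissible, and let $c_0^-\chi_\Omega\le V\le c_0^+\chi_\Omega$ with $c_0^\pm>0$. Suppose that $U(2x)\le CU(x)$ for $x<0$. Then \eqref{two} holds for every $j\in\mathbb N$.

In particular, if $W_+-W(x)\asymp|x|^\alpha$ as $x\uparrow0$ for some $\alpha\ge0$, then
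$$
\Nj=\cp(\Omega)\sqrt{b|\ln\lambda|}+\frac\alpha4\cp_G(\Omega)\ln|\ln\lambda|+O(1),\qquad\lambda\downarrow0.
$$
\end{theorem}

{\em Remark.} Since $\Nj$ is an integer, the last remainder cannot be replaced by a constant plus $o(1)$. For a disc of radius $R$ whose centre has abscissa $\xi>R$, formula \eqref{disc1} gives
$$
\Nj=\frac{\sqrt{b(\xi^2-R^2)|\ln\lambda|}+\frac\alpha4\ln|\ln\lambda|}{\operatorname{arcosh}(\xi/R)}+O(1).
$$

\begin{proof}
We have $kL(k)=\int_0^\infty U(-s/k)e^{-2s}ds$. By monotonicity, $U(-s/k)\ge U(-1/k)$ for $s\ge1$. By the doubling condition, $U(-s/k)\le C(1+s)^CU(-1/k)$ for $s>0$. Hence $kL(k)\asymp U(-1/k)$. Put $t_\lambda:=-\frac12\ln U(-1/\Lambda)$. Using the doubling condition again, we find that $t_\lambda=O(\ln\Lambda)$ and
\begin{equation}\label{Lt}
L(k)\asymp\Lambda^{-1}e^{-2t_\lambda}\qquad\text{for }k\asymp\Lambda.
\end{equation}

For the lower bound, apply Proposition \ref{plow} with $D=\Omega$, $m=\Lambda-1$, $\eta=\eta_0$ and $t=t_\lambda-C_1$. Together with Proposition \ref{plevel}, it gives a subspace of $Q\mathcal X$ of dimension $n(\Lambda,t_\lambda)+O(1)$ on which
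$$
\int V|\Psi_v|^2\ge cm^{-1}e^{-2t}\|v\|^2\ge c'e^{2C_1}\int\kappa_\lambda|v|^2.
$$
The last step uses Proposition \ref{pweight} and \eqref{Lt}, and $c'>0$ does not depend on $C_1$. Choose $C_1$ with $c'e^{2C_1}>2$. Then \eqref{eff} gives $\Nj\ge n(\Lambda,t_\lambda)+O(1)$.

For the upper bound, use \eqref{eff} and Proposition \ref{pred} with $\delta=0$. They give
$$
\Nj\le\mathcal M_m(cL(m);\Omega)+O(1),\qquad m=\Lambda+M.
$$
By \eqref{Lt}, $cL(m)=m^{-1}e^{-2t}$ with $t=t_\lambda+O(1)$. So Theorem \ref{thardy} yields $\Nj\le n(\Lambda,t_\lambda)+O(1)$, and \eqref{two} follows.

Finally, if $U(x)\asymp|x|^\alpha$ as $x\uparrow0$, then $U$ satisfies the doubling condition and $t_\lambda=\frac\alpha4\ln|\ln\lambda|+O(1)$.
\end{proof}

\end{document}
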